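\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact and optimal yield of dissipation-induced coherence in a spin-2 Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf
Particle loss can create order, at the price of the particles that it removes.
In a spin-2 Bose gas, inelastic collisions turn an unpolarized condensate into a ferromagnet, but how the size of this ferromagnet depends on the initial atom number $N_0$ has been unknown.
We solve this problem for the many-body master equation of a single spatial mode.
We prove that loss produces a fully polarized transverse ferromagnet of diverging size even without a quadratic Zeeman shift, whatever the elastic interactions.
Its atom number is of order $N_0^{\theta}$ and follows a Weibull law, where $\theta=7b_0/(14b_0+10b_2)$ is fixed by the two loss coefficients.
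We also bound the exponent attainable with any time-dependent quadratic Zeeman shift.
An explicit ramp reaches this bound in a parameter region that includes $^{87}$Rb, for which it raises the exponent from about $0.18$ to about $0.98$.
}

An environment that acts on some quantum states and spares others can drive a many-body system into the states that it spares \cite{Diehl,Verstraete}.
Two-body loss is a natural example.
For spin-1/2 fermions it removes only singlets, and the conserved total spin determines how many particles remain \cite{FossFeig}.
For spin-2 $^{87}$Rb atoms, pairs of total spin ${\cal F}=0$ and $2$ are lost, while pairs with ${\cal F}=4$ are stable \cite{Tojo}.
The lost pairs now carry angular momentum, so spin conservation no longer fixes the outcome.

Eto {\it et al.} \cite{Eto} observed that a Bose-Einstein condensate (BEC) prepared in the $m=0$ sublevel acquires an almost complete transverse magnetization.
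Their Gross-Pitaevskii (GP) simulations traced this to spin-dependent loss, and showed no magnetization when the quadratic Zeeman shift $q$ was removed.
Takahashi and Saito \cite{Takahashi} later studied the single-mode master equation and proved that its steady states at $q=0$ have maximal total spin.
That characterization includes the vacuum, and leaves the number of survivors open.
For $N_0=20$ they found numerically that about three atoms survive, with a Poisson-like distribution whose origin they left as a question.
They also found that applying $q$ and then switching it off saves many more atoms.

In this paper, we determine the distribution of the survivors at large $N_0$ and the best scaling that control of $q$ can achieve.
The difficulty is that the magnetization grows out of quantum noise while all but a vanishing fraction of the gas disappears.
Mean-field and Gaussian limit theorems on fixed time intervals \cite{Spohn,Benatti} do not reach this regime.
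We follow the strategy used for classical noisy systems near an unstable fixed point \cite{Turner,Bakhtin,Barbour}, in which a linear noisy stage is joined to a nonlinear deterministic one.
The new ingredients are a trace-norm estimate that controls the whole quantum stage, and monotone quantities that carry the result to infinite time.

We use the model of Ref.~\cite{Takahashi}, with $\hbar=1$ and the mode volume absorbed into the coefficients.
Let $a_m$ annihilate an atom in sublevel $m=-2,\dots,2$.
The atom number is $N$, and the total spin is $\bm S$, with $\bm S^2=S(S+1)$.
Define
\[
A_{\cal FM}=\frac1{\sqrt2}\sum_{m,m'}\langle{\cal FM}|2m,2m'\rangle a_ma_{m'}
\]
and $P_{\cal F}=\sum_{\cal M}A_{\cal FM}^\dagger A_{\cal FM}$.
The jump operators $L_\alpha$ are $\sqrt{b_{\cal F}}A_{\cal FM}$ with ${\cal F}=0,2$, where $b_0\ge0$ and $b_2>0$.
The state obeys
\begin{align}
\dot\rho&={\cal L}\rho=-i[H,\rho]+\sum_\alpha L_\alpha\rho L_\alpha^\dagger-\tfrac12\{R,\rho\},\label{master}\\
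H&=\tfrac12c_1\bm S^2+c_2P_0+q(t)\sum_m m^2a_m^\dagger a_m,\nonumber
\end{align}
where $R=b_0P_0+b_2P_2$.
The elastic couplings $c_1$ and $c_2$ are arbitrary real numbers.
All states commute with $N$ and have bounded atom number.
We have dropped terms of $H$ that depend only on $N$, and removed the linear Zeeman shift by a rotation.
We write
\[
\beta_0=\frac{b_0}{10},\quad \beta_2=\frac{b_2}{7},\quad \beta=\beta_0+\beta_2,\quad r=\frac{\beta_2}{\beta}.
\]
The random variable $N_\infty$ is the atom number as $t\to\infty$.
All proofs are given in Methods.

We first bound the yield for an arbitrary initial state, whose probabilities and averages carry the subscript $0$.

\medskip
\noindent{\bf Theorem 1.} {\it Let $q=0$ and $b_0>0$. Then, for every $k$,}
\begin{align}
\Pr(N_\infty\ge k)&\ge{\Pr}_0(S-N\ge k),\label{lower}\\
\langle4N_\infty^2+5N_\infty\rangle&\le\langle\bm S^2+3N\rangle_0.\label{upper}
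\end{align}

By Eq.~(\ref{lower}), a gas with magnetization per atom $s>1$ keeps at least the fraction $s-1$ of its atoms forever.
An unmagnetized BEC has $\langle\bm S^2\rangle_0=6N_0$, so Eq.~(\ref{upper}) limits its yield to $\langle N_\infty\rangle\le\frac32\sqrt{N_0}$.

We next consider the polar state used in the experiment, with all $N_0$ atoms in $m=0$.
Define
\begin{equation}
\theta=\frac{1-r}{2-r}=\frac{7b_0}{14b_0+10b_2}.
\end{equation}
For $N_0>6$, let $n_*\in(0,N_0)$ be the solution of
\begin{equation}
n_*^{2-r}=6N_0^{1-r}+3r\int_{n_*}^{N_0}x^{-r}dx.\label{nstar}
\end{equation}
Thus $n_*\sim(3/\theta)^{1-\theta}N_0^\theta$ if $b_0>0$, and $n_*\sim3\ln N_0$ if $b_0=0$.

\medskip
\noindent{\bf Theorem 2.} {\it Start from the polar state with $q=0$.
There is a constant $0<C_*<\infty$, independent of $c_1$, such that for every $x>0$}
\begin{equation}
\lim_{N_0\to\infty}\Pr(N_\infty>xn_*)=\exp\left[-(x/C_*)^{2-r}\right].\label{law}
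\end{equation}
{\it The final state has $S=2N$ with probability tending to one, and $S_z/N\to0$ in probability.
Its reduced density matrices of any fixed order converge to those of a fully polarized transverse BEC with uniformly random azimuth.
If $c_2=0$, then}
\begin{align}
C_*^{2-r}&=\frac{3}{8(2-r)}\left(\frac23\right)^re^{-I},\label{Cstar}\\
I&=\int_0^1\left(\frac{4-2r}{3+\zeta^{2r}-4\zeta}-\frac1{1-\zeta}\right)d\zeta.\nonumber
\end{align}

The phases of the five sublevels therefore lock without a quadratic Zeeman shift.
The surviving fraction tends to zero, which is consistent with the absence of magnetization in the $q=0$ simulation of Ref.~\cite{Eto}.
The relative width of the distribution stays finite, so the Poisson-like shape seen at $N_0=20$ does not persist.
For $b_0=c_2=0$, Eq.~(\ref{Cstar}) gives $C_*=3/8$, and $N_\infty$ is asymptotically exponential with scale $\frac98\ln N_0$.

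The exponent has a simple interpretation.
Near the polar state, a lost singlet carries no spin, and a lost ${\cal F}=2$ pair carries half the mean spin of two typical atoms.
The latter pairs make up a fraction $r$ of the losses.
The initial fluctuation $S\sim\sqrt{N_0}$ therefore decays only as $(N/N_0)^{r/2}$.
It becomes comparable to $N$ when $N\sim N_0^\theta$, and the loss then stops.
The integral in Eq.~(\ref{nstar}) accounts for the random spin recoil of the lost pairs.

We now ask how far the quadratic Zeeman effect can improve this yield.
A protocol is any real piecewise continuous $q(t)$ that vanishes after a finite time.
It may depend on $N_0$ and be arbitrarily strong.
Define
\begin{align}
\mu_{\pm1}&=\beta_0+\beta_2/2-i(3c_1-c_2/5),\nonumber\\
\mu_{\pm2}&=\beta_0-\beta_2+ic_2/5,\nonumber\\
\nu_+&=\max_{m=1,2}\frac{\re\mu_m+|\mu_m|}{\beta},\qquad\theta_+=1-\frac1{\nu_+}.\label{nuplus}
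\end{align}
The mean-field atom number of the decaying polar state is
\begin{equation}
n(t)=(N_0^{-1}+2\beta t)^{-1}.\label{nt}
\end{equation}

\noindent{\bf Theorem 3.} {\it Start from the polar state, and let $b_0>0$.}

(a) {\it There is a constant $C$ such that, for every protocol, every $N_0$ and every $x\ge2$,}
\[
\Pr(N_\infty>xN_0^{\theta_+})\le Cx^{-\nu_+/2}.
\]

(b) {\it Suppose that $m=1$ attains the maximum in Eq.~(\ref{nuplus}).
For every $\eta>0$ there are $K,c>0$ with the following property.
Apply $q(t)=n(t)\im\mu_1$ until $n(t)=KN_0^{\theta_+}$, and $q=0$ afterwards.
For all large $N_0$, with probability at least $1-\eta$, the final state has $N\ge cN_0^{\theta_+}$, $S=2N$ and $|S_z|\le\eta N$.}
\medskip

No protocol retains a fixed fraction of the atoms as $N_0\to\infty$, and under the condition in (b) the optimal exponent is exactly $\theta_+$.
The ramp holds the familiar spin-mixing amplifier \cite{SKU} on resonance as the density falls.
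It ends with the quench proposed in Ref.~\cite{Takahashi}.

For $^{87}$Rb, the measured coefficients are $b_0=9.9\pm5.5$ and $b_2=24.3\pm2.4$ in units of $10^{-14}\,{\rm cm^3/s}$ \cite{Tojo}.
The central values give $r\simeq0.78$ and $\theta\simeq0.18$.
The elastic constants tabulated in Ref.~\cite{Takahashi} give $c_1\simeq80$ in the same units, and a value of $c_2$ that vanishes within their rounding.
The condition in (b) then holds, with $\theta_+\simeq0.98$.
For $c_2=0$, the integrand of $I$ stays close to $-0.18$, so $C_*\simeq0.34$ and the law (\ref{law}) has mean $\simeq0.32$.
Equation~(\ref{nstar}) gives $n_*\simeq90$ for $N_0=3\times10^5$, which suggests about 30 survivors at $q=0$.
For $N_0=20$ it gives $n_*\simeq9$ and about three survivors, as found in Ref.~\cite{Takahashi}, although the theorem guarantees no accuracy at such a small size.

In conclusion, spin-dependent loss by itself converts a polar spin-2 BEC into a transverse ferromagnet whose size obeys an explicit limit law.
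The quadratic Zeeman effect changes the exponent of the yield, up to a bound that a simple ramp attains for $^{87}$Rb.
These results concern a single spatial mode without one-body loss.
They do not cover extended clouds such as that of Ref.~\cite{Eto}, in which spin domains can form.

\section*{Methods}

The constants $C,c>0$ may change from line to line.
They do not depend on $N_0$, on time or on the protocol.
The spin-2 matrices are denoted by $\bm f$.

\medskip
\noindent{\bf Monotone quantities and proof of Theorem 1.}
Let $q=0$.
Summing over pairs gives $P_0+P_2+P_4=N(N-1)/2$ and $\bm S^2=6N-12P_0-6P_2+8P_4$. Hence
\begin{equation}
20P_0+14P_2=2N(2N+1)-\bm S^2.\label{pairs}
\end{equation}
In particular, $H$, $R$, $N$, $S$ and $S_z$ commute.
For $b_0>0$, the kernel of $R$ is the subspace $S=2N$, as shown in Ref.~\cite{Takahashi}.

For $b_0=0$ we use the spectrum $10P_0=(N-\ell)(N+\ell+3)$, where $\ell=N,N-2,\dots$ is the number of atoms not bound in singlet pairs and $S\le2\ell$ \cite{Ueda}.
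Equation~(\ref{pairs}) gives $7P_2\ge(N-\ell)(N+\ell-2)$.
The kernel therefore gains only the two-atom singlet.

Suppose that a projector $Q$ commutes with $H$ and $R$, and that every $L_\alpha$ preserves its range. Then
\[
{\cal L}^\dagger Q=(1-Q)\sum_\alpha L_\alpha^\dagger QL_\alpha(1-Q)\ge0.
\]
This applies to each joint eigenspace of $N,S,S_z$ in $\ker R$.
Since $\int_0^\infty\langle R\rangle dt\le\langle N\rangle_0/2$, the weights of these eigenspaces converge and their limits sum to one.
Thus the final distribution exists.

A jump lowers $N$ by two and changes $S$ and $S_z$ by at most two.
The same argument shows that the probabilities of
\begin{equation}
N\le k,\qquad S-N\ge k,\qquad N+|S_z|\le k\label{mono}
\end{equation}
never decrease.
Since $S-N\le N$, Eq.~(\ref{lower}) follows.

To prove Eq.~(\ref{upper}), work in first quantization.
Let $\bm F_{ij}=\bm f_i+\bm f_j$, and let $Q_{ij}$ project the pair $i,j$ onto spin 2.
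Removing this pair replaces $\bm S$ by $\bm S-\bm F_{ij}$, while removing a singlet leaves $\bm S$ unchanged. Therefore
\[
{\cal L}^\dagger\bm S^2=6b_2P_2-2b_2J,\qquad J=\sum_{i<j}\bm S\cdot\bm F_{ij}\,Q_{ij}.
\]
On symmetric states, $\bm F_{ij}Q_{ij}=\bm F_{ij}(4-\bm f_i\cdot\bm f_j)/7$, as one checks for ${\cal F}=0,2,4$.
Put $x_i=\bm f_i\cdot\bm S$, so that $\sum_ix_i=\bm S^2$ and $\sum_{j\ne i}\bm f_i\cdot\bm f_j=x_i-6$. Then
\begin{align*}
7J&=\sum_i(4N+2-x_i)x_i\\
&=\sum_i(2S+x_i)(2S+2-x_i).
\end{align*}
The eigenvalues of $x_i$ are $[S(S+1)+6-S'(S'+1)]/2$ with $|S-2|\le S'\le S+2$.
They lie in $[-2S,2S+2]$, so $J\ge0$.
Together with ${\cal L}^\dagger N=-2R$, this gives ${\cal L}^\dagger(\bm S^2+3N)\le0$.
Setting $S=2N$ in the final state proves Eq.~(\ref{upper}).

\medskip
\noindent{\bf Mean-field yield.}
Replace $a_m$ by complex numbers $\psi_m$, and use the same letters for the resulting functions.
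Put $\bar\psi_m=(-1)^m\psi_{-m}^*$ and $A=\sum_m(-1)^m\psi_m\psi_{-m}$.
The GP equation is $\dot\psi=-\partial(iH+R/2)/\partial\psi^*$, or
\begin{align}
\dot\psi={}&-2\beta_2N\psi+(\beta_2/2-ic_1)(\bm S\cdot\bm f)\psi\nonumber\\
&-\mu_2A\bar\psi-iqf_z^2\psi.\label{GP}
\end{align}
With $s=|\bm S|/N$ and $w=|A|^2/N^2$, the normalized loss rate is
\[
\gamma=R/N^2=2\beta_2+(\beta_0-\beta_2)w-\beta_2s^2/2.
\]
Quantize along $\bm S$ and set $p_m=|\psi_m|^2/N$. Then
\begin{align*}
\sqrt w&\le p_0+2\sqrt{p_1p_{-1}}+2\sqrt{p_2p_{-2}},\\
s/2&\le|p_1-p_{-1}|+|p_2-p_{-2}|.
\end{align*}
The triangle inequality in the plane gives $w+s^2/4\le1$.
It follows that $\gamma\ge\beta_2(1-s^2/4)$.

Now let $q=0$.
We have $\dot N=-2R$ and $\dot{\bm S}=-b_2\sum A_{2{\cal M}}^*\bm f_{\cal MM'}A_{2{\cal M}'}$, so $|\dot{\bm S}|\le-\dot N$.
Hence $N$ and $N+|S_z|$ never increase, and $|\bm S|-N$ never decreases.
For an initial spinor $\psi$, define
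\[
Y(\psi)=\lim_{t\to\infty}N,\qquad Z(\psi)=\lim_{t\to\infty}(N+|S_z|).
\]
Both are constant along orbits and homogeneous of degree two.
As infima of continuous functions, both are upper semicontinuous.
If $Y>0$, the finiteness of $\int R\,dt$ forces $\gamma\to0$, and thus $s\to2$, along a sequence of times.
Consequently, whether or not $Y$ vanishes,
\begin{equation}
Y=\inf_tN=\sup_t\max(|\bm S|-N,0).\label{sandwich}
\end{equation}
In particular, $Y$ is continuous.

Consider states supported on $N\le2n$, with $n\to\infty$.
We say that they converge to a probability measure $\omega$ on $\mathbb C^5$ if the normally ordered moments of $a/\sqrt n$ converge to the moments of $\omega$.
A convergent subsequence always exists.
Indeed, the rescaled Husimi measures have bounded moments of every order, and reordering changes each moment by $O(1/n)$.
The limit is supported on $|\psi|^2\le2$.

\medskip
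\noindent{\bf Lemma 1.} {\it Let such states converge to $\omega$ and evolve with $q=0$.
Then $N_\infty/n$ converges in distribution to $Y$ under $\omega$.
In the final state, $\limsup\Pr(N+|S_z|\ge xn)\le\omega(Z\ge x)$.}

\smallskip
\noindent{\it Proof.}
We first use the standard hierarchy argument \cite{Spohn}.
Let $M_k(\sigma)$ collect the rescaled moments with $k$ creation and $k$ annihilation operators at time $\sigma/n$.
Its entries are bounded by $2^k$.
Normal ordering in Eq.~(\ref{master}) gives
\[
dM_k/d\sigma=T_kM_{k+1}+O_k(1/n).
\]
Here $T_k$ is the linear map obtained by differentiating monomials along Eq.~(\ref{GP}), and its maximum norm is at most $Ck$.
Subsequential limits exist by equicontinuity and solve the hierarchy without the error term.
After $l$ iterations, the difference between two solutions with the same initial data is at most $2^{k+1}(2C\sigma)^l\binom{k+l-1}{l}$.
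This tends to zero for $\sigma<1/(2C)$, and repeating the step gives uniqueness for all $\sigma$.

The state at time $\sigma/n$ therefore converges to the GP evolution of $\omega$.
In particular, the commuting observables $N/n$, $S/n$ and $S_z/n$ converge jointly in distribution.
By Eq.~(\ref{mono}), the distribution of $N_\infty$ lies between those of $\max(S-N,0)$ and $N$ at that time.
Letting $\sigma\to\infty$ and using Eq.~(\ref{sandwich}) proves the first claim.
The last event in Eq.~(\ref{mono}) gives the second. $\square$

\medskip
\noindent{\bf Escape from the polar state.}
Use the coordinates $z_m=\psi_m/\psi_0$ for $m\ne0$, and the time $d\tau=N\,dt$.
Equation~(\ref{GP}) becomes $dz/d\tau=Bz+O(|z|^2)$, with the real-linear map
\begin{equation}
(Bz)_m=\mu_m(z_m-\bar z_m)-i(q/N)m^2z_m.\label{B}
\end{equation}
The bar has the same meaning as for $\psi$.
Put $y=z_1+z_{-1}^*$, so that $(S_x-iS_y)/N=\sqrt6\,y+O(|z|^2)$.

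At $q=0$ we have $B^2=2(\re\mu_m)B$ on the block $\pm m$.
The largest eigenvalue is $\lambda=2\re\mu_1=(2-r)\beta$, and it is semisimple.
The others are $0$ and $2(\beta_0-\beta_2)$, both smaller than $\lambda$.
Thus $e^{(B-\lambda)\tau}$ tends to a projection $\Pi$, with
\[
(\Pi z)_1=\frac{\mu_1y}{\lambda},\quad(\Pi z)_{-1}=\frac{\mu_1y^*}{\lambda},\quad(\Pi z)_{\pm2}=0.
\]

\noindent{\bf Lemma 2.} {\it There is a constant $0<C_*<\infty$ such that, for every $M$,}
\[
Y(\psi)\sim Z(\psi)\sim C_*(6|y|^2)^{1/(2-r)}
\]
{\it uniformly as $z\to0$ through unit spinors with $0<|z|\le M|y|$.}

\smallskip
\noindent{\it Proof.}
Let $\Phi_\tau$ be the flow of $z$.
While $e^{\lambda\tau}|z|$ is below a fixed small number, Gr\"onwall's inequality gives
\[
|\Phi_\tau(z)-e^{B\tau}z|\le Ce^{2\lambda\tau}|z|^2,\quad\|\partial_z\Phi_\tau\|\le Ce^{\lambda\tau}.
\]
The maps $F_\tau(v)=\Phi_\tau(e^{-\lambda\tau}v)$ are therefore uniformly Lipschitz on a small ball.
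Writing $\Phi_\tau=\Phi_\sigma\circ\Phi_{\tau-\sigma}$, we obtain on a smaller ball
\[
\limsup_{\tau\to\infty}\,\sup_v|F_\tau(v)-F_\sigma(\Pi v)|\le Ce^{-\lambda\sigma}.
\]
Hence $F_\tau$ converges uniformly to a map $F$ with $F(v)=F(\Pi v)=\Pi v+O(|v|^2)$.
Moreover, $d\ln N/d\tau=-2\gamma$, and $\gamma-\beta=O(e^{-2\lambda\sigma})$ at time $\tau-\sigma$.
By dominated convergence, $e^{2\beta\tau}N(\tau)$ also converges uniformly to a positive limit that depends only on $\Pi v$.

Rotate $\psi$ about the $z$-axis so that $y>0$.
Choose $\tau$ by $e^{\lambda\tau}y=y_0$, with $y_0$ fixed and $My_0$ small.
Then $v=e^{\lambda\tau}z$ lies in the ball and $\Pi v$ is fixed.
Up to a phase, $e^{\beta\tau}\psi(\tau)$ therefore converges to a fixed spinor $\chi$, and
\[
Y(\psi)=(y/y_0)^{2/(2-r)}[Y(\chi)+o(1)].
\]
The resulting constant $C_*$ does not depend on $M$, because the cones are nested.
The flow preserves the symmetry $\psi_m=\psi_{-m}$ of $\Pi v$, so $S_z=0$ on the orbit of $\chi$ and $Z(\chi)=Y(\chi)$.
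Since $Z\ge Y$ and $Z$ is upper semicontinuous, $Z$ has the same asymptotics.

It remains to show that $Y(\chi)>0$.
The orbit of $\chi$ leaves the polar state at $\tau=-\infty$, with $s>0$.
It is invariant under a $\pi$ rotation about $x$.
If we quantize along $x$, only $m=0,\pm2$ are occupied, and Eq.~(\ref{GP}) gives
\begin{equation}
\frac{d\ln w}{d\tau}=4(\gamma-\beta),\qquad\frac{d\ln s}{d\tau}=2\gamma-4\beta_2p_0.\label{ws}
\end{equation}
Because $H$ Poisson-commutes with $R$ and $N$,
\[
N^3\dot\gamma=4R^2-N|\partial R/\partial\psi^*|^2\le0,
\]
where we used $\psi^\dagger\partial R/\partial\psi^*=2R$ and the Cauchy-Schwarz inequality.
Initially $\gamma=\beta$ and $w=1$.
If $\gamma$ stayed equal to $\beta$, we would have $w\equiv1$ and hence $s\equiv0$.
So $\gamma$ falls below $\beta$, and $w\to0$.

At $w=0$ we have $p_0=2\sqrt{p_2p_{-2}}$, which implies $p_0=(1-s^2/4)/2$. Also $\gamma=2\beta_2(1-s^2/4)$.
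By compactness, Eq.~(\ref{ws}) becomes
\[
d\ln s/d\tau=2\beta_2(1-s^2/4)+o(1).
\]
Thus $s$ eventually exceeds one, and Eq.~(\ref{sandwich}) gives $Y(\chi)>0$. $\square$

\medskip
\noindent{\bf Evaluation of the prefactor.}
On spinors with $\psi_m=\psi_{-m}$, the $c_1$ term only generates a rotation about $x$.
Hence $C_*$ is independent of $c_1$.
For $c_2=0$ we may set $c_1=0$, and the orbit of $\chi$ is then real.
Quantize along $x$ and put $X_0=\psi_0^2$ and $X_\pm=(\psi_2\pm\psi_{-2})^2/2$.
Then $N=X_0+X_++X_-$, $A=N-2X_-$ and $\bm S^2=16X_+X_-$.
Equation~(\ref{GP}) gives
\begin{gather*}
\dot A=-2\beta NA,\qquad\dot X_+=-2\beta AX_+,\\
\dot X_0=-2\beta[2rN+(1-2r)A]X_0.
\end{gather*}
The product $X_0A^{-2r}X_+^{2r-1}$ is conserved, and $X_0:X_+:A=1:3:4$ in the polar state.
Put $\zeta=3A/(4X_+)$, which decreases from $1$ to $0$, and $g=3+\zeta^{2r}-4\zeta$. Then
\[
\frac{X_0}{X_+}=\frac{\zeta^{2r}}3,\qquad\frac{X_-}{X_+}=\frac g3,\qquad\frac{d\ln X_+}{d\zeta}=\frac2g.
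\]
At $\zeta=0$ we have $X_+=Y/2$.
As $\zeta\to1$, integration gives $(1-\zeta)X_+^{2-r}\to e^I(Y/2)^{2-r}$, while $N/X_+\to4/3$. Therefore
\[
\frac{\bm S^2}{N^r}\to\frac{16}3\left(\frac34\right)^r(4-2r)\,e^I\left(\frac Y2\right)^{2-r}.
\]
By Lemma 2, this limit equals $(Y/C_*)^{2-r}$, which proves Eq.~(\ref{Cstar}).

\medskip
\noindent{\bf Growth of quantum fluctuations.}
We return to Eq.~(\ref{master}) with the polar initial state.
Let $n=n(t)\ge1$ be given by Eq.~(\ref{nt}), and let $B$ be the map (\ref{B}) with $q/N$ replaced by $q/n$.
Let $\xi=(\xi_1,\dots,\xi_8)$ be the Hermitian real and imaginary parts of the four operators $a_0^\dagger a_m$ with $m\ne0$.
Put $N_+=\sum_{m\ne0}a_m^\dagger a_m$, and define $D>0$ by
\begin{align*}
D^2&=\sum_j\xi_j^2+(N-n)^2+N_+^2\\
&=NN_++2N-\tfrac32N_++(N-n)^2.
\end{align*}
This operator is diagonal in the Fock basis, and
\begin{equation}
(N+n)(N_++1)+(N-n)^2\le CD^2.\label{Dbound}
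\end{equation}
The generator ${\cal G}=\partial_t+{\cal L}^\dagger$ satisfies
\begin{gather}
{\cal G}(OO')=({\cal G}O)O'+O\,{\cal G}O'+\Gamma(O,O'),\label{product}\\
\Gamma(O,O')=\sum_\alpha[L_\alpha^\dagger,O][O',L_\alpha].\nonumber
\end{gather}
Define a real symmetric matrix $\Gamma_0\ge0$ by letting $k^T\Gamma_0k$ be the mean-field value of $\Gamma(k\cdot\xi,k\cdot\xi)$ on the unit polar spinor.
Let $\Sigma(t)$ solve
\begin{equation}
\dot\Sigma=n(B\Sigma+\Sigma B^T-4\beta\Sigma)+n^2\Gamma_0,\label{Sigma}
\end{equation}
with $\Sigma(0)$ equal to $N_0/4$ times the identity.

Suppose that a fixed positive definite form $h_0$ on $\mathbb R^8$ and a number $\nu\ge1$ satisfy
\begin{equation}
h_0(z,Bz)\le\beta\nu\,h_0(z,z)\label{form}
\end{equation}
at all times.
For arbitrary $q(t)$ this holds with the Euclidean form and $\nu=\nu_+$, because the $q$ term is antisymmetric.
For $q=0$ it holds with $\nu=2-r$ and a suitable $h_0$, because the largest eigenvalue of $B$ is semisimple.
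Define
\[
\varepsilon(n)^2=n^{-\nu}\left(N_0^{\nu-1}+\int_n^{N_0}x^{\nu-2}dx\right).
\]
The function $n^{\nu/2}\varepsilon$ increases with time, and $\dot n=-2\beta n^2$. Hence
\begin{equation}
\int_0^Tn\varepsilon\,dt\le C\varepsilon(n(T)),\qquad\varepsilon\ge n^{-1/2}.\label{eps}
\end{equation}

\noindent{\bf Lemma 3.} {\it Assume Eq.~(\ref{form}).
At every time $T$ with $n(T)\ge1$, there is an operator $\tilde\rho\ge0$ commuting with $N$ such that}
\begin{gather}
\|\rho-\tilde\rho\|_1\le C\varepsilon,\qquad\Tr\tilde\rho D^2\le Cn^2\varepsilon^2,\label{control}\\
\left|\Tr\tilde\rho\,e^{ik\cdot\xi}-e^{-k^T\Sigma k/2}\right|\le C_M\varepsilon\quad\text{for }|k|\le\frac M{n\varepsilon}.\label{CLT}
\end{gather}

\noindent{\it Proof.}
We add an auxiliary absorbing term, strong enough to dominate the nonlinear terms, and then show that it barely changes the state. Let
\[
\partial_t\tilde\rho={\cal L}\tilde\rho-\tfrac\kappa2\{D,\tilde\rho\},\qquad\tilde\rho(0)=\rho(0),
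\]
with a constant $\kappa$ chosen below.
Then $\tilde\rho\ge0$ and $\Tr\tilde\rho\le1$.

Write $O(D^j)$ for a number-conserving operator that shifts occupations by a bounded amount and has Fock matrix elements at most $CD^j$.
Such a shift changes $D^2$ by at most $CN$, so it changes $D$ by a bounded factor.
Orders therefore add in products, and $\|D^{-j/2}O(D^j)D^{-j/2}\|\le C$.
The operators $\xi_j$, $N-n$ and $N_+$ are $O(D)$.

On a one-body operator, ${\cal L}^\dagger$ gives exactly the normally ordered form of its GP time derivative.
By Eq.~(\ref{Dbound}), each quartic term with at least two factors from $m\ne0$ is $O(D^2)$.
The remaining terms are, up to adjoints,
\begin{align*}
a_0^{\dagger2}a_0a_m&=n\,a_0^\dagger a_m+O(D^2),\\
a_0^{\dagger2}a_0^2&=n^2+2n(N-n)+O(D^2).
\end{align*}
Axial symmetry and Eq.~(\ref{B}) now give
\begin{align}
{\cal G}\xi&=n(B-2\beta)\xi+O(D^2),\nonumber\\
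{\cal G}(N-n)&=-4\beta n(N-n)+O(D^2),\label{drift}\\
{\cal G}N_+&=-4\beta nN_++O(D^2).\nonumber
\end{align}
In the last line, both ${\cal G}N_+$ and $nN_+$ are $O(D^2)$.
The $q$ term acts linearly on $\xi$ and commutes with $N$ and $N_+$, so it does not enter the errors.

Let $h=h_0(\xi,\xi)+(N-n)^2+N_+^2$.
Inequalities between real quadratic forms remain valid for Hermitian operators, since the difference is a sum of squares.
Thus $cD^2\le h\le CD^2$.
For one-body operators, $\Gamma$ is a two-body operator, bounded by $CN^2\le C(n^2+D^2)$.
Equations~(\ref{product}), (\ref{form}) and (\ref{drift}) give
\[
{\cal G}h\le2\beta(\nu-2)nh+CD^3+Cn^2.
\]
Between Fock states $a$ and $b$, the operator $\frac12\{D,h\}-D^{1/2}hD^{1/2}$ has the element $\frac12h_{ab}(\sqrt{D_a}-\sqrt{D_b})^2$.
Its modulus is at most $CN^2/D_a\le CN^2$. Hence
\[
\tfrac12\{D,h\}\ge cD^3-Cn^2.
\]
For a sufficiently large fixed $\kappa$, the absorbing term dominates the $D^3$ error, and
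\[
\frac d{dt}\Tr\tilde\rho h\le2\beta(\nu-2)n\Tr\tilde\rho h+Cn^2.
\]
Integrating from $\Tr\tilde\rho h\le CN_0$ gives the second bound in Eq.~(\ref{control}).
The true evolution contracts the trace norm, so Duhamel's formula gives
\[
\|\rho-\tilde\rho\|_1\le\kappa\int_0^T\|D\tilde\rho\|_1dt\le\kappa\int_0^T(\Tr\tilde\rho D^2)^{1/2}dt.
\]
By Eq.~(\ref{eps}), this proves the first bound.

For Eq.~(\ref{CLT}), constants may depend on $M$.
Solve $\dot k=-n(B-2\beta)^Tk$ backwards from the given value at $T$.
Equation~(\ref{form}) and the monotonicity of $n^{\nu/2}\varepsilon$ give $|k|\le C/(n\varepsilon)\le Cn^{-1/2}$ at all earlier times.
Put $W=k\cdot\xi$ and $U_u=e^{iuW}$.
Applying Eq.~(\ref{product}) to $\partial_uU_u=iWU_u$ and integrating yields
\[
{\cal G}U_1=i\int_0^1U_{1-u}\left[({\cal G}W)U_u+\Gamma(W,U_u)\right]du.
\]
By the choice of $k$, we have ${\cal G}W=|k|O(D^2)$.
Conjugation by $U_u$ rotates the five modes.
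Thus $U_uL_\alpha U_u^\dagger-L_\alpha-iu[W,L_\alpha]$ is a pair annihilator with coefficients $O(|k|^2)$, and
\begin{align*}
\Gamma(W,U_u)U_u^\dagger&=iu\,\Gamma(W,W)+|k|^3O(N^2),\\
\Gamma(W,W)&=n^2k^T\Gamma_0k+|k|^2O(nD+D^2).
\end{align*}
Both errors are $|k|O(D^2)$, because $|k|\le Cn^{-1/2}$ and $n\le CD^2$.

The same conjugation changes $\xi_j$ and $N_+$ by one-body operators with coefficients $O(|k|)$. For $|u|\le1$, it follows that
\[
U_u^\dagger D^2U_u\le2D^2+C|k|^2N^2\le CD^2.
\]
By the Cauchy-Schwarz inequality, each error contributes at most $C|k|\Tr\tilde\rho D^2\le Cn\varepsilon$ to the derivative of $\varphi=\Tr\tilde\rho U_1$.
The absorbing term also contributes at most $Cn\varepsilon$. Thus
\[
\dot\varphi=-\tfrac12n^2k^T\Gamma_0k\,\varphi+O(n\varepsilon).
\]
Initially $\varphi=\cos^{N_0}(|k|/2)=e^{-N_0|k|^2/8}+O(1/N_0)$.
Integration with Eq.~(\ref{eps}) proves Eq.~(\ref{CLT}). $\square$

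\medskip
\noindent{\bf Proof of Theorems 2 and 3.}
For Theorem 3(a), use Lemma 3 with $\nu=\nu_+\ge2-r>1$ at the time when $2n=xN_0^{\theta_+}$.
If this value of $n$ exceeds $N_0$, there is nothing to prove.
Otherwise $\varepsilon\le Cx^{-\nu_+/2}$, and Eq.~(\ref{control}) gives $\Pr(N>2n)\le C(\varepsilon+\varepsilon^2)$.
The atom number cannot increase later, so (a) follows.

For the remaining claims, fix a large integer $K$.
Choose $T$ by $n(T)=Kn_*$ for Theorem 2, where $\nu=2-r$, and by $n(T)=KN_0^{\theta_+}$ for Theorem 3(b), where $\nu=\nu_+$.
In both cases $n\to\infty$ and $n/N_0\to0$, and $\varepsilon\le CK^{-\nu/2}$ for large $N_0$.

Consider $\sqrt6(a_0^\dagger a_1+a_{-1}^\dagger a_0)$, the part of $S_x-iS_y$ that is linear in $\xi$.
In the Gaussian law with covariance $\Sigma$, axial symmetry makes its real and imaginary parts independent, with a common variance $V/2$.
We claim that
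\begin{equation}
V/n^2\to V_0K^{-\nu}\qquad(N_0\to\infty),\label{V}
\end{equation}
with $V_0>0$ independent of $K$.

At $q=0$, $y$ is a left eigenvector of $B-2\beta$ with eigenvalue $-\beta_2$.
On the unit polar spinor,
\[
\Gamma(S_x,S_x)=b_2|A_{20}|^2(f_x^2)_{00}=3\beta_2,
\]
and the terms of $S_x$ that involve only $m\ne0$ do not contribute.
Hence $\dot V=-2\beta_2nV+6\beta_2n^2$ with $V(0)=6N_0$, which gives
\[
V=n^r\left(6N_0^{1-r}+3r\int_n^{N_0}x^{-r}dx\right).
\]
By Eq.~(\ref{nstar}), Eq.~(\ref{V}) holds with $V_0=1$.

For the ramp, $B$ acts on $m=\pm1$ as $z\mapsto(\re\mu_1)z-\mu_1\bar z$.
This constant symmetric map has eigenvalues $\re\mu_1\pm|\mu_1|$, the larger being $\beta\nu_+$.
On the corresponding eigenplane, $y=(1+\mu_1^*/|\mu_1|)z_1$, and the factor is nonzero because $\re\mu_1>0$.
Solving Eq.~(\ref{Sigma}) on this block shows that $N_0^{1-\nu}n^{\nu-2}V$ converges as $n/N_0\to0$.
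The initial condition contributes a positive limit.
The noise contributes a nonnegative one, which is finite because $\nu>1$.
This proves Eq.~(\ref{V}).

Now restrict $\tilde\rho(T)$ to $N\le2n$ and normalize it.
By Eq.~(\ref{control}), the result is within $CK^{-\nu/2}$ of the true state in trace norm, and stays so under the later evolution.
From any sequence $N_0\to\infty$, extract a subsequence along which these states converge to a measure $\omega_K$ for every large integer $K$.
Equation~(\ref{control}) gives
\[
\int\Big[(|\psi|^2-1)^2+|\psi|^2\sum_{m\ne0}|\psi_m|^2\Big]d\omega_K\le CK^{-\nu}.
\]
Thus, as $K\to\infty$, $|\psi|^2\to1$ in probability and $K^{\nu/2}z$ is tight.
By Eqs.~(\ref{CLT}) and (\ref{V}) and L\'evy's continuity theorem, $6K^\nu|y|^2$ converges in distribution to $V_0{\cal E}$, where ${\cal E}$ is exponential with mean one.
Since ${\cal E}>0$, the cone condition of Lemma 2 holds with probability arbitrarily close to one when $M$ is large. Therefore
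\begin{equation}
K^{\nu/(2-r)}Y\to C_*(V_0{\cal E})^{1/(2-r)}\label{final}
\end{equation}
in distribution under $\omega_K$, and the same holds for $Z$.

Since $q=0$ after time $T$, Lemma 1 applies.
Taking first $N_0\to\infty$ and then $K\to\infty$, the variable $X=K^{\nu/(2-r)}N_\infty/n$ has the limit law (\ref{final}).
Let $X'\ge X$ be the same variable with the final value of $N+|S_z|$ in place of $N_\infty$.
By Lemma 1, the tails of $X'$ are asymptotically no larger than those of the same law.
The mean of $\arctan X'-\arctan X$ therefore tends to zero.
As the limit law is supported on $(0,\infty)$, it follows that $S_z/N\to0$ in probability.
The original sequence of $N_0$ was arbitrary, so these limits hold without passing to a subsequence.

Fixing $K$ large and then $c$ small proves Theorem 3(b).
For Theorem 2, $X=N_\infty/n_*$ does not depend on $K$, and Eq.~(\ref{final}) is Eq.~(\ref{law}).
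In particular, $N_\infty\to\infty$ in probability, so the exceptional singlet at $b_0=0$ has vanishing weight.

Finally, the quantum de Finetti theorem \cite{Hudson} represents every limit of the reduced density matrices as a mixture of pure product states.
The relations $S=2N$ and $S_z/N\to0$ restrict this mixture to spinors with $s=2$ and no longitudinal magnetization.
Axial symmetry makes their azimuth uniform. $\square$

\end{document}
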